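\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\def\RR{{\bf R}}
\def\NN{{\bf N}}
\def\con{{\bf C}}
\def\ball{{\cal B}}
\def\sphere{{\cal S}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\pf}{\noindent{\bf Proof: \,}}
\newcommand{\eop}{\hfill{\vrule height7pt width7pt depth0pt}\par\bigskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{On the density of polyharmonic splines\\ on general compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask for which compact sets $\Omega\subset\RR^d$ the translates of a polyharmonic spline, with centers in $\Omega$ and with no added polynomial, span a dense subspace of the continuous functions on $\Omega$. Hangelbroek and Levesley proved this for the unit ball. We prove it for the closure of every bounded open set, in every dimension and for splines of every order, with no assumption on the boundary. It is enough that no relatively open part of $\Omega$ lie on a Lipschitz graph.

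For the remaining sets the answer depends on the parity of $d$. In odd dimensions density holds on every compact set of Hausdorff dimension greater than $d-1$. In every even dimension, and for every order, it fails on some connected compact set with nonempty interior.
\end{abstract}

\section{Introduction}

The thin plate spline $\phi(r)=r^2\log r$ is normally used together with a linear polynomial. With that term included, combinations of the functions $\phi(|\cdot-y|)$, $y\in\Omega$, approximate every continuous function on a compact set $\Omega\subset\RR^d$. Without it they need not: if $\Omega$ consists of the unit circle and its center, they all vanish at the center. This article is about the sets on which the polynomial can be dropped.

\begin{definition}
For a nonempty compact set $\Omega\subset\RR^d$ and a continuous function $\phi:[0,\infty)\to\RR$, let $A(\Omega,\phi):=\{\phi(|\cdot-y|)\mid y\in\Omega\}$. We call $A(\Omega,\phi)$ \emph{fundamental} in $\con(\Omega)$ if its linear span is dense in $\con(\Omega)$ in the uniform norm.
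\end{definition}

We study the kernels
$$
\phi_\beta(r)=\begin{cases} r^\beta, & \beta>0,\ \beta\notin2\NN,\\ r^\beta\log r, & \beta\in2\NN=\{2,4,\dots\},\end{cases}
$$
with $\phi_\beta(0)=0$. The polyharmonic splines are $\phi_{d,k}:=\phi_{2k-d}$ for integers $k>d/2$, so they carry a logarithm exactly when $d$ is even. They satisfy $\Delta^k\phi_{d,k}(|\cdot|)=C_{d,k}\delta_0$ in $\RR^d$, with $C_{d,k}\ne0$.

Kernels that are conditionally positive definite of order one, such as $-\phi_\beta$ with $\beta<2$, are treated by Cheney and Light \cite[Chapter 18]{CL}. For homogeneous kernels, Jackson \cite{Jackson} obtained density with centers in an open neighborhood of $\Omega$. Keeping the centers in $\Omega$ is harder. Hangelbroek \cite{Hang} did this for the thin plate spline on the unit disk. His later scheme for smooth domains \cite{Hang2} retains the polynomial.

The closest earlier work is that of Hangelbroek and Levesley \cite{HL}. They showed that $A(\Omega,\phi_{d,k})$ is fundamental in $\con(\Omega)$ whenever $A(\partial\Omega,\phi_{d,k})$ is fundamental in $\con(\partial\Omega)$, and they verified this hypothesis for the closed unit ball $\ball^d$. In even dimensions they found spheres for which the hypothesis fails, and a remark in \cite[Section 3.2]{HL} suggests that density fails on the corresponding balls. They also report an unpublished measure theoretic proof by Johnson for the thin plate spline in the plane. We have not seen that proof, and it may overlap with the case $d=k=2$ of our main theorem.

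Two neighboring questions have received attention. Interpolation at random points without a polynomial is almost surely solvable \cite{BSV,SV}, but this gives no information about approximation. The planar biharmonic single layer operator fails to be invertible at certain \emph{degenerate scales} of a curve; see Costabel and Dauge \cite{CD} and Munnier \cite{Munnier}.

We will show that $A(\Omega,\phi_{d,k})$ is fundamental whenever $\Omega$ is the closure of a bounded open set, for all $d\ge1$ and $k>d/2$. In particular no ball is exceptional. This follows from our main result, Theorem~\ref{main}, which holds for every $\phi_\beta$ and asks only that no relatively open part of $\Omega$ lie on a Lipschitz graph.

It is then natural to hope that a single interior point is enough, and we settle this as well. In odd dimensions it is true, and Hausdorff dimension greater than $d-1$ already suffices (Theorem~\ref{odd}). In even dimensions it is false for every $k$ (Theorem~\ref{counter}), although a set with an interior point has only finitely many dilates on which density fails (Proposition~\ref{scales}).

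Our proofs do not pass through the boundary. They show directly that no nonzero measure annihilates $A(\Omega,\phi_\beta)$.

\section{Measures, moments and thick sets}

In this section we restate the problem in terms of measures and give two lemmas about moments. We then introduce the class of sets to which the main theorem applies.

\subsection{Null measures}

All measures are finite, real, signed Borel measures, and $\|\mu\|$ is the total variation. We write $\Pi_n$ for the polynomials of degree at most $n$, and $\mu\perp\Pi_n$ when $\mu$ annihilates them. The Fourier transform is $\widehat\mu(\xi)=\int e^{-ix\cdot\xi}\,\dif\mu(x)$. Throughout,
$$
m:=\lfloor\beta/2\rfloor .
$$
The potential and the energy of $\mu$ are
$$
u_\mu(x):=\int\phi_\beta(|x-y|)\,\dif\mu(y),\qquad
E_\beta(\mu):=\iint\phi_\beta(|x-y|)\,\dif\mu(x)\,\dif\mu(y).
$$
If $\mu$ has compact support, then $u_\mu\in\con^n(\RR^d)$ for each integer $n<\beta$, and these derivatives may be taken under the integral sign.

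We call $\mu$ a \emph{null measure} for $\Omega$ if it is supported in $\Omega$ and $u_\mu=0$ on $\Omega$. By the Hahn--Banach and Riesz theorems, $A(\Omega,\phi_\beta)$ is fundamental in $\con(\Omega)$ if and only if the only null measure for $\Omega$ is $0$. Every null measure has zero energy.

\subsection{Measures with vanishing moments}

The first lemma expresses the conditional positive definiteness of $\pm\phi_\beta$. It is classical; see Micchelli \cite{Micchelli} and, for measures of unbounded support, Mattner \cite{Mattner}. We include a proof of the form we use.

\begin{lemma}\label{energy}
Let $\int|x|^\beta\,\dif|\nu|<\infty$ and $\nu\perp\Pi_m$. If $\beta\in2\NN$, suppose also that $\nu$ has compact support. Then, for a constant $c=c(d,\beta)>0$,
$$
(-1)^{m+1}E_\beta(\nu)=c\int_{\RR^d}|\widehat\nu(\xi)|^2|\xi|^{-d-\beta}\,\dif\xi .
$$
In particular, $E_\beta(\nu)=0$ implies $\nu=0$.
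\end{lemma}
\pf Suppose first that $2m<\beta<2m+2$. We have
$$
r^\beta=\frac1{\Gamma(-\beta/2)}\int_0^\infty\Bigl(e^{-tr^2}-\sum_{j=0}^m\frac{(-tr^2)^j}{j!}\Bigr)t^{-\beta/2-1}\,\dif t .
$$
The integrand has constant sign, so we may put $r=|x-y|$ and integrate against $\nu\otimes\nu$ under the integral sign. For $j\le m$, each monomial of $|x-y|^{2j}$ has degree at most $m$ in $x$ or in $y$, so the polynomial terms contribute nothing. Also
$$
\iint e^{-t|x-y|^2}\dif\nu(x)\,\dif\nu(y)=(4\pi t)^{-d/2}\int|\widehat\nu(\xi)|^2e^{-|\xi|^2/(4t)}\,\dif\xi .
$$
Integrating in $t$ by Tonelli's theorem gives
\begin{equation}\label{riesz}
E_\beta(\nu)=\frac{2^\beta\,\Gamma((d+\beta)/2)}{\pi^{d/2}\,\Gamma(-\beta/2)}\int|\widehat\nu(\xi)|^2|\xi|^{-d-\beta}\,\dif\xi ,
\end{equation}
and $\Gamma(-\beta/2)$ has the sign $(-1)^{m+1}$.

For the logarithmic case, divide (\ref{riesz}) by $\beta-2m$ and let $\beta\downarrow2m$. Since $\iint|x-y|^{2m}\dif\nu\,\dif\nu=0$, the left side tends to $E_{2m}(\nu)$. On the right, $(\beta-2m)\Gamma(-\beta/2)\to2(-1)^{m+1}/m!$, and the integrand converges monotonically on each of $\{|\xi|\le1\}$ and $\{|\xi|>1\}$. \eop

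Next we give a test for vanishing moments. Let $K_n(x,z)$ be the part of degree $n$ in $x$ of the Taylor series at $x=0$ of
$$
K(x,z):=\bigl(1-2x\cdot z+|x|^2|z|^2\bigr)^{\beta/2}.
$$

\begin{lemma}\label{moments}
Let $\int|z|^m\,\dif|\nu|<\infty$. If $\int K_n(x,z)\,\dif\nu(z)=0$ for all $x\in\RR^d$ and $0\le n\le m$, then $\nu\perp\Pi_m$.
\end{lemma}
\pf By the binomial series,
$$
(-1)^nK_n(x,z)=\sum_{0\le j\le n/2}\binom{\beta/2}{n-j}\binom{n-j}{j}2^{n-2j}(x\cdot z)^{n-2j}|x|^{2j}|z|^{2j}.
$$
All the coefficients are positive, because $n\le\beta/2$. Moreover
$$
\iint(x\cdot z)^{\ell}|x|^{2j}|z|^{2j}\,\dif\nu(x)\,\dif\nu(z)=\sum_{|\alpha|=\ell}\frac{\ell!}{\alpha!}\Bigl(\int x^\alpha|x|^{2j}\,\dif\nu\Bigr)^2\ge0 .
$$
Since $\iint K_n\,\dif\nu\,\dif\nu=0$, every term vanishes. The term $j=0$ shows that $\int x^\alpha\dif\nu=0$ for $|\alpha|=n$. \eop

\subsection{Thick sets}

\begin{definition}
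A nonempty compact set $\Omega\subset\RR^d$ is \emph{thick} if, for every $x\in\Omega$ and every unit vector $\omega$, there are points $x_n\ne x_n'$ of $\Omega$ with
$$
x_n\to x,\qquad x_n'\to x,\qquad \frac{x_n'-x_n}{|x_n'-x_n|}\to\omega .
$$
\end{definition}

In Bouligand's language, the paratingent cone of $\Omega$ is all of $\RR^d$ at each point. The condition fails for a given $x$ and $\omega$ exactly when the chords of $\Omega$ near $x$ keep a fixed angle away from $\pm\omega$. This says that, near $x$, the set $\Omega$ lies on the graph of a Lipschitz function over $\omega^\perp$. Thus $\Omega$ is thick if and only if no nonempty relatively open part of it lies on a Lipschitz graph. (When $d=1$ such a graph is a point.)

A thick set has no isolated points. The closure of a nonempty bounded open set is thick. So is any compact set whose nonempty relatively open parts all have Hausdorff dimension greater than $d-1$.

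By a $\con^1$ \emph{hypersurface} we mean an embedded $\con^1$ submanifold of dimension $d-1$, not necessarily closed or connected.

\begin{lemma}\label{jets}
Let $u\in\con^n(\RR^d)$ vanish on the compact set $\Omega$.
\begin{enumerate}
\item[(I)] If $\Omega$ is thick, then $D^\alpha u=0$ on $\Omega$ for all $|\alpha|\le n$.
\item[(II)] If $\Omega$ is not contained in a finite union of $\con^1$ hypersurfaces, then there is a point $p\in\Omega$ with $D^\alpha u(p)=0$ for all $|\alpha|\le n$.
\end{enumerate}
\end{lemma}
\pf For (I), the mean value theorem on the chords $[x_n,x_n']$ shows that a $\con^1$ function vanishing on $\Omega$ has zero derivative in every direction at every point of $\Omega$. Now iterate. For (II), if there is no such point, then $\Omega$ is covered by the hypersurfaces $\{D^\alpha u=0,\ \nabla D^\alpha u\ne0\}$ with $|\alpha|<n$. \eop

\section{Density in $\con(\Omega)$}

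A null measure has zero energy, but Lemma~\ref{energy} does not apply to it, since its moments need not vanish. In this section we use it to build other measures whose moments do vanish and whose energy is zero or nearly so. For kernels without a logarithm this is done by an inversion. For kernels with a logarithm it is done by a small translation.

\subsection{Kernels without a logarithm}

We use the Kelvin transform of a measure, a device that goes back to M.~Riesz \cite{Riesz}. It turns derivatives of the potential at a point into moments.

\begin{proposition}\label{kelvin}
Let $\beta\notin2\NN$, and let $\mu$ be a null measure for a compact set $\Omega$ with at least two points. If there is a point $p\in\Omega$ with $D^\alpha u_\mu(p)=0$ for all $|\alpha|\le m$, then $\mu=0$.
\end{proposition}
\pf We may take $p=0$. Write $\mu=\mu'+a\delta_0$, where $\mu'(\{0\})=0$. Then
$$
E_\beta(\mu')=E_\beta(\mu)-2a\,u_\mu(0)=0 .
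$$
Let $y^*:=y/|y|^2$, and let $\nu$ be the image of the measure $|y|^\beta\dif\mu'(y)$ under $y\mapsto y^*$. It is a finite measure, and $\int|z|^\beta\dif|\nu|=\|\mu'\|<\infty$. Since $|x^*-y^*|=|x-y|/(|x||y|)$, we have $E_\beta(\nu)=E_\beta(\mu')=0$.

For $y\ne0$ we have $|x-y|^\beta=|y|^\beta K(x,y^*)$. The derivatives of $a|x|^\beta$ of order at most $m$ vanish at the origin, since $m<\beta$. So, for $n\le m$, the part of degree $n$ of the Taylor polynomial of $u_\mu$ at the origin is $\int K_n(x,z)\,\dif\nu(z)$, and this is zero by hypothesis. Lemma~\ref{moments} gives $\nu\perp\Pi_m$, and Lemma~\ref{energy} gives $\nu=0$.

Hence $\mu=a\delta_0$. Evaluating $u_\mu$ at a second point of $\Omega$ shows that $a=0$. \eop

Together with Lemma~\ref{jets} (II), this proves our first density result.

\begin{theorem}\label{odd}
Let $\beta>0$, $\beta\notin2\NN$, and let $\Omega\subset\RR^d$ be a compact set that is not contained in a finite union of $\con^1$ hypersurfaces. Then $A(\Omega,\phi_\beta)$ is fundamental in $\con(\Omega)$.

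In particular, if $d$ is odd and $k>d/2$, then $A(\Omega,\phi_{d,k})$ is fundamental in $\con(\Omega)$ for every compact set $\Omega$ of Hausdorff dimension greater than $d-1$.
\end{theorem}

\subsection{Kernels with a logarithm}

Inversion does not preserve the logarithmic energies, and we need a different argument. All of these kernels will be reduced to the single function
$$
\psi(x):=\tfrac12|x|^2\log|x|-\tfrac14|x|^2,\qquad\text{for which}\qquad\nabla\psi(x)=x\log|x| .
$$
The potential $\psi*\mu$ of a measure is $\con^1$, but in general it is not twice differentiable. The next lemma shows that if it vanishes on a thick set, then it nevertheless vanishes there beyond second order.

\begin{lemma}\label{flat}
Let $\mu$ be a measure on a thick set $\Omega$, and suppose that $w:=\psi*\mu$ vanishes on $\Omega$. Then there are $C,h_0>0$ such that $|w(x+z)|\le C|z|^2$ for all $x\in\Omega$ and $|z|\le h_0$. Moreover, for each $x\in\Omega$, we have $w(x+z)=o(|z|^2)$ as $z\to0$.
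\end{lemma}
\pf Let $g(z):=z\log|z|$ and $N(z):=zz^T/|z|^2$, with $g(0)=0$ and $N(0)=0$. For $z\ne0$ the derivative of $g$ is $(\log|z|)I+N(z)$. For $z\in\RR^d$, $h>0$ and $|\omega|=1$ we claim that
$$
\Bigl|\frac{g(z+h\omega)-g(z)}h-\bigl(\log\max(|z|,h)\bigr)\omega-N(z)\omega\Bigr|\le\frac{Ch}{\max(|z|,h)} .
$$
Neither side changes when $(z,h)$ is replaced by $(\lambda z,\lambda h)$, so we may take $h=1$. For $|z|\le2$ all the terms are bounded. For $|z|>2$ the claim follows from Taylor's theorem, because $|D^2g(z)|\le C/|z|$.

Now set
$$
U(x,h):=\int\log\max(|x-y|,h)\,\dif\mu(y),\qquad Q(x):=\int N(x-y)\,\dif\mu(y),
$$
$$
\eta(x,h):=\int\frac h{\max(|x-y|,h)}\,\dif|\mu|(y).
$$
Both $\eta$ and the norm of the matrix $Q$ are at most $\|\mu\|$, and $\eta$ is nondecreasing in $h$. By Lemma~\ref{jets} (I), $\nabla w=g*\mu$ vanishes on $\Omega$. Integrating the claim therefore gives
\begin{equation}\label{quotient}
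\bigl|h^{-1}\nabla w(x+h\omega)-U(x,h)\omega-Q(x)\omega\bigr|\le C\eta(x,h),\qquad x\in\Omega .
\end{equation}
The first term on the left disappears whenever $x+h\omega\in\Omega$. For $x\in\Omega$, let
$$
R_x:=\{|x-y|\mid y\in\Omega\}.
$$
This is a compact set, and $0$ is an accumulation point of it.

\medskip\noindent{\it The measure has no atoms.} By (\ref{quotient}), $U(x,h)$ is bounded for $h\in R_x\setminus\{0\}$. By dominated convergence, $U(x,h)/\log h\to\mu(\{x\})$ as $h\to0$. Hence $\mu(\{x\})=0$. It follows that $Q$ is continuous and has trace $\mu(\Omega)$. It also follows that the continuous functions $\eta(\cdot,h)$ decrease to $0$ as $h\downarrow0$. By Dini's theorem they do so uniformly on $\Omega$.

\medskip\noindent{\it The matrix $Q$ is scalar on $\Omega$.} Fix $x\in\Omega$ and a unit vector $\omega$. By thickness there are points $x_n$ and $x_n+h_n\omega_n$ of $\Omega$ with $x_n\to x$, $0<h_n\to0$ and unit vectors $\omega_n\to\omega$. By (\ref{quotient}),
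$$
U(x_n,h_n)\omega_n+Q(x_n)\omega_n\to0 .
$$
Taking the component orthogonal to $\omega_n$, we see that $\omega$ is an eigenvector of $Q(x)$. Since $\omega$ was arbitrary, $Q(x)=qI$, where $q:=\mu(\Omega)/d$. Thus (\ref{quotient}) gives
\begin{equation}\label{goodscales}
|U(x,h)+q|\le C\eta(x,h),\qquad x\in\Omega,\quad h\in R_x\setminus\{0\}.
\end{equation}

\medskip\noindent{\it The remaining values of $h$.} Let $h_0$ be half the diameter of $\Omega$, so that $\max R_x\ge h_0$ for every $x\in\Omega$. Given $0<h\le h_0$, let $h_-$ be the largest element of $R_x$ with $h_-\le h$, and $h_+$ the smallest with $h_+\ge h$. Then $h_->0$. No point of $\Omega$ has distance from $x$ strictly between $h_-$ and $h_+$. So on $[h_-,h_+]$ the function $U(x,\cdot)$ is an affine function of $\log h$, and (\ref{goodscales}) at the two endpoints gives $|U(x,h)+q|\le C\eta(x,h_+)$. Returning to (\ref{quotient}), we obtain
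$$
|\nabla w(x+h\omega)|\le C\,h\,\eta(x,h_+)
$$
for every unit vector $\omega$. Here $\eta\le\|\mu\|$, and for fixed $x$ we have $h_+\to0$ as $h\to0$. Both assertions follow on integrating along the segment from $x$ to $x+z$. \eop

\begin{proposition}\label{logcase}
Let $\mu$ be a measure on a thick set $\Omega$. If $\psi*\mu$ vanishes on $\Omega$, then $\mu=0$.
\end{proposition}
\pf Let $w=\psi*\mu$, and let $\mu_b$ be the image of $\mu$ under $y\mapsto y+b$. For $h>0$ put
$$
\nu_h:=\gamma(\mu-\delta_p)+\frac{\mu_{ha}-\mu}h ,
$$
where $\gamma$, $p\in\Omega$ and $a\ne0$ are chosen as follows.
\begin{itemize}
\item If $\mu(\Omega)=0$, take $\gamma=0$, with $p$ and $a$ arbitrary.
\item Otherwise, normalize so that $\mu(\Omega)=1$ and let $\bar x:=\int x\,\dif\mu$. Take $\gamma=1$, any $p\in\Omega\setminus\{\bar x\}$, and $a=p-\bar x$.
\end{itemize}
The measure $(\mu_{ha}-\mu)/h$ has mass zero and first moment $\mu(\Omega)a$. So $\nu_h\perp\Pi_1$ in both cases.

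Write $\langle\nu,\nu'\rangle:=\iint\psi(x-y)\,\dif\nu(x)\,\dif\nu'(y)$. Since $\psi(0)=0$ and $w=0$ on $\Omega$,
$$
\langle\delta_p,\delta_p\rangle=\langle\delta_p,\mu\rangle=\langle\mu,\mu\rangle=\langle\mu_{ha},\mu_{ha}\rangle=0 .
$$
By Lemma~\ref{flat} and dominated convergence, the two remaining pairings satisfy
$$
\langle\delta_p,\mu_{ha}\rangle=w(p-ha)=o(h^2),\qquad
\langle\mu_{ha},\mu\rangle=\int w(x+ha)\,\dif\mu(x)=o(h^2).
$$
Hence $\langle\nu_h,\nu_h\rangle\to0$ as $h\to0$. Because $\nu_h\perp\Pi_1$, this pairing equals $\frac12E_2(\nu_h)$, and Lemma~\ref{energy} gives
$$
\int|\widehat{\nu_h}(\xi)|^2|\xi|^{-d-2}\,\dif\xi\to0 .
$$
The functions $\widehat{\nu_h}$ converge pointwise to a continuous limit, which must be zero by Fatou's lemma. That is,
$$
(\gamma-ia\cdot\xi)\,\widehat\mu(\xi)=\gamma\,e^{-ip\cdot\xi},\qquad\xi\in\RR^d .
$$
If $\gamma=0$, this shows that $\mu=0$. The case $\gamma=1$ cannot occur. Indeed, both sides are entire functions of $\xi$, and at $\xi=-ia/|a|^2$ the left side vanishes while the right side does not. \eop

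\subsection{Approximation on thick sets}

The two cases can now be put together.

\begin{theorem}\label{main}
Let $d\ge1$ and $\beta>0$, and let $\Omega\subset\RR^d$ be a thick compact set. Then $A(\Omega,\phi_\beta)$ is fundamental in $\con(\Omega)$.
\end{theorem}
\pf Let $\mu$ be a null measure for $\Omega$. If $\beta\notin2\NN$, then $\mu=0$ by Lemma~\ref{jets} (I) and Proposition~\ref{kelvin}.

Let $\beta=2m$. Then $u_\mu\in\con^{2m-1}(\RR^d)$, so $\Delta^{m-1}u_\mu$ vanishes on $\Omega$ by Lemma~\ref{jets} (I). For $j\ge2$ and any constant $b$ there is a constant $b'$ with
$$
\Delta\bigl(|x|^{2j}(\log|x|+b)\bigr)=2j(2j+d-2)\,|x|^{2j-2}(\log|x|+b').
$$
So $\Delta^{m-1}\phi_\beta(|x|)$ is a positive multiple of $|x|^2(\log|x|+b'')$ for some $b''$, and hence a positive multiple of $\psi(\lambda x)$, where $\log\lambda=b''+\frac12$. If $\widetilde\mu$ is the image of $\mu$ under $y\mapsto\lambda y$, it follows that $\psi*\widetilde\mu$ vanishes on the thick set $\lambda\Omega$. By Proposition~\ref{logcase}, $\widetilde\mu=0$. \eop

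\begin{corollary}\label{open}
Let $k>d/2$, and let $\Omega$ be the closure of a nonempty bounded open subset of $\RR^d$. For every $f\in\con(\Omega)$ and $\epsilon>0$ there are points $y_1,\dots,y_n\in\Omega$ and real numbers $a_1,\dots,a_n$ such that
$$
\max_{x\in\Omega}\Bigl|f(x)-\sum_{j=1}^na_j\,\phi_{d,k}(|x-y_j|)\Bigr|<\epsilon .
$$
\end{corollary}

For instance, it is shown in \cite[Example 1]{HL} that density fails for the thin plate spline on the circles of radius $e^{-1/2}$ and $e^{-3/4}$. It holds on the disks they bound. So fundamentality on the boundary, while sufficient, is not necessary.

\section{Failure of density}

In this section we show that the dimension $d-1$ in Theorem~\ref{odd} cannot be lowered, and that the theorem has no counterpart in even dimensions. We finish by counting the dilates of a set on which density can fail.

\subsection{Sets of dimension $d-1$}

For $\beta<2$ we have $m=0$, and Proposition~\ref{kelvin} recovers the known fact that density holds on every compact set with at least two points. For larger $\beta$ this is no longer so.

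\begin{example}
Let $d\ge2$ and $\beta>2$, $\beta\notin2\NN$. Choose $\theta\in(0,\pi/4)$ with $\sin2\theta=2^{2/\beta-1}$, and put $a=\cos\theta$ and $b=\sin\theta$, so that $(4ab)^\beta=4$. With $e_1,e_2$ the first two coordinate vectors, let
$$
\mu:=2(\delta_{ae_1}+\delta_{-ae_1})-(2a)^\beta(\delta_{be_2}+\delta_{-be_2}).
$$
Then $u_\mu(\pm ae_1)=0$ and $u_\mu(\pm be_2)=4-(4ab)^\beta=0$, while
$$
\partial_1u_\mu(ae_1)=2\beta(2a)^{\beta-1}(1-2a^2)\ne0 .
$$
So the zero set of $u_\mu$ is a $\con^1$ hypersurface near $ae_1$. Let $\Omega$ consist of the four points and a compact neighborhood of $ae_1$ in this hypersurface. Then $\Omega$ has Hausdorff dimension $d-1$, and $\mu$ is a nonzero null measure for it.
\end{example}

\subsection{A spline with accumulating knots}

Our example in even dimensions is a ball surrounded by infinitely many concentric spheres. Separating variables, as in the theory of polysplines \cite{Kounchev}, leads to the ordinary differential operator
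$$
L:=\prod_{j=0}^{k-1}(D^2-4j^2),\qquad D=\frac{\dif}{\dif t}.
$$
We need a nonzero spline for $L$ which vanishes at all of its knots and on a half line. This is possible because the knots are allowed to accumulate. The decay estimate below is obtained by the hole filling method of Widman \cite{Widman}; see \cite{HNW} for a similar argument applied to Lagrange functions.

\begin{lemma}\label{spline}
Let $k\ge2$ and $t_n:=1/n$, $n\ge1$. There is a continuous function $f:\RR\to\RR$, not identically zero, with the following properties.
\begin{enumerate}
\item[(I)] $f=0$ on $(-\infty,0]$, and $f(t_n)=0$ for all $n$.
\item[(II)] $f(t)=O(t)$ as $t\to\infty$.
\item[(III)] $Lf=\sum_nc_n\delta_{t_n}$ as distributions on $\RR$, where $\sum_n|c_n|<\infty$.
\end{enumerate}
\end{lemma}
\pf Let $M:=D\prod_{j=1}^{k-1}(D+2j)$, so that $M^*M=(-1)^kL$. Let ${\cal F}$ be the space of functions in the Sobolev space $H^k_{\rm loc}(\RR)$ that satisfy (I).

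For $q\in L_2(0,1)$, let $f_q\in H^k_{\rm loc}(\RR)$ be the function that vanishes on $(-\infty,0]$ and satisfies $Mf_q=q$ on $(0,1)$ and $Mf_q=1$ on $(1,\infty)$. Each value $f_q(t_n)$ is a bounded linear functional of $q$. Hence $W:=\{q\mid f_q\in{\cal F}\}$ is a closed subspace of $L_2(0,1)$. Let $q$ be the orthogonal projection of the constant $1$ onto $W$, and set $f:=f_q$.

Then (I) holds. On $(1,\infty)$, $f$ is a nonzero multiple of $t$ plus a combination of $1,e^{-2t},\dots,e^{-2(k-1)t}$. So $f\ne0$, and (II) holds.

If $g\in{\cal F}$, then the restriction of $Mg$ to $(0,1)$ lies in $W$, and therefore $\int_0^\infty(Mf-1)Mg=0$. If $g$ also has compact support, then $\int_0^\infty Mg=\int_\RR Mg=0$. Thus
\begin{equation}\label{orth}
\int_\RR Mf\,Mg\,\dif t=0\qquad\text{for all compactly supported }g\in{\cal F}.
\end{equation}

We next show that $\epsilon_n:=\int_0^{t_n}|Mf|^2$ decays geometrically. Let $I_n:=[t_{n+k},t_n]$, let $\ell_n$ be its length, and let $\|\cdot\|_n$ be the norm of $L_2(I_n)$. Note that $\ell_n$ is comparable to $n^{-2}$. Choose smooth functions $0\le\chi_n\le1$, equal to $1$ on $(-\infty,t_{n+k}]$ and to $0$ on $[t_n,\infty)$, with $|\chi_n^{(j)}|\le C\ell_n^{-j}$ for $j\le k$. Here and below $C$ is independent of $n$.

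Since $f$ has at least $k+1$ zeros in $I_n$, Rolle's theorem gives each of $f,f',\dots,f^{(k-1)}$ a zero there. Hence
$$
\|f^{(j)}\|_n\le\ell_n^{k-j}\|f^{(k)}\|_n,\qquad0\le j\le k .
$$
For large $n$ it follows that $\|f^{(k)}\|_n\le2\|Mf\|_n$, and then, by the Leibniz rule, that $\|M(\chi_nf)\|_n\le C\|Mf\|_n$. Taking $g=\chi_nf$ in (\ref{orth}), we find
$$
\epsilon_{n+k}=-\int_{I_n}Mf\,M(\chi_nf)\,\dif t\le C(\epsilon_n-\epsilon_{n+k}).
$$
So $\epsilon_{n+k}\le\frac C{C+1}\epsilon_n$ for large $n$, which is the required decay.

It remains to prove (III). For a test function $g$ we have $\langle Lf,g\rangle=(-1)^k\int Mf\,Mg$. Choose test functions $g_n$ on $(0,\infty)$ with $g_n(t_j)=\delta_{nj}$ such that, for $n\ge2$, $g_n$ is supported in $(t_{n+1},t_{n-1})$ and $|Mg_n|\le Cn^{2k}$. Put $c_n:=\langle Lf,g_n\rangle$. Then $|c_n|\le Cn^{2k}\epsilon_{n-1}^{1/2}$ for $n\ge2$, so $\sum|c_n|<\infty$.

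If $g$ is a test function on $(0,\infty)$, then (\ref{orth}) applies to $g-\sum_ng(t_n)g_n$, where the sum is finite. So $\langle Lf,g\rangle=\sum_nc_ng(t_n)$. For an arbitrary test function $g$ on $\RR$, apply this to $(1-\chi_n)g$ and let $n\to\infty$. The same formula results, because
$$
|\langle Lf,\chi_ng\rangle|=\Bigl|\int_0^{t_n}Mf\,M(\chi_ng)\,\dif t\Bigr|=O\bigl(n^{2k}\epsilon_n^{1/2}\bigr)\to0 .
$$
\eop

\subsection{Sets with interior in even dimensions}

From now on $\beta=2m$. For a compactly supported measure $\mu$, define the polynomial
$$
P_\mu(x):=\int|x-y|^{2m}\,\dif\mu(y).
$$
We need two facts about it. First, $\phi_\beta(\rho r)=\rho^{2m}(\phi_\beta(r)+r^{2m}\log\rho)$. So density fails on $\rho\Omega$ if and only if some nonzero measure $\mu$ on $\Omega$ satisfies
\begin{equation}\label{dilate}
u_\mu+(\log\rho)P_\mu=0\quad\text{on }\Omega .
\end{equation}
Second, $\int K(x,z)\,\dif\mu(z)=|x|^{2m}P_\mu(x/|x|^2)$ for $x\ne0$. So Lemma~\ref{moments} gives
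\begin{equation}\label{Pzero}
P_\mu=0\quad\Longrightarrow\quad\mu\perp\Pi_m .
\end{equation}

\begin{theorem}\label{counter}
Let $d$ be even and $k>d/2$. There is a connected compact set $\Omega\subset\RR^d$ with nonempty interior for which $A(\Omega,\phi_{d,k})$ is not fundamental in $\con(\Omega)$.
\end{theorem}
\pf Here $m=k-d/2\ge1$. Let $\sphere_n$ be the sphere $\{|x|=e^{1/n}\}$, and set
$$
\Omega_0:=\ball^d\ \cup\ \bigcup_{n\ge1}\sphere_n\ \cup\ \{x\mid x_1=0,\ |x|\le e\}.
$$
This set is compact and connected. We show that density fails on one of its dilates.

The polynomial $Y(x):={\rm Im}\,(x_2+ix_1)^m$ is harmonic and homogeneous of degree $m$, and it vanishes when $x_1=0$. With $f$ from Lemma~\ref{spline}, define
$$
v(x):=f(\log|x|)\,Y(x),\qquad v(0):=0 .
$$
Then $v$ is continuous, not identically zero, and zero on $\Omega_0$. Since $2m+d=2k$, we have $\Delta(|x|^sY)=s(s+2k-2)|x|^{s-2}Y$, and hence
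$$
\Delta^k(|x|^sY)=\prod_{j=0}^{k-1}(s^2-4j^2)\;|x|^{s-2k}Y .
$$
Writing $\Delta^k$ in the variable $t=\log|x|$, this says that
$$
\Delta^kv=|x|^{-2k}(Lf)(\log|x|)\,Y
$$
as distributions away from the origin. Near the origin $v=0$. By Lemma~\ref{spline} (III), $\mu:=C_{d,k}^{-1}\Delta^kv$ is therefore a finite measure on $\Omega_0$, of the form
$$
\mu=\sum_nb_n\,Y\sigma_n,\qquad\sum_n|b_n|<\infty ,
$$
where $\sigma_n$ is surface measure on $\sphere_n$.

On spheres centered at the origin, $Y$ is orthogonal to $\Pi_{m-1}$. So $\mu\perp\Pi_{m-1}$, and consequently $P_\mu\in\Pi_m$. Taylor's theorem also gives $u_\mu(x)=O(|x|^m\log|x|)$ as $|x|\to\infty$, and $v$ obeys the same bound by Lemma~\ref{spline} (II). Since $\Delta^k(v-u_\mu)=0$ on $\RR^d$, Liouville's theorem shows that $v-u_\mu\in\Pi_m$.

By the Funk--Hecke formula, each of $v-u_\mu$ and $P_\mu$ is a multiple of $Y$ on every sphere centered at the origin. A polynomial in $\Pi_m$ with this property is a constant multiple of $Y$. To see this, expand it in terms $|x|^{2j}H(x)$, with $H$ harmonic and homogeneous and $2j+\deg H\le m$; only $\deg H=m$ can occur. So there are constants $a$ and $b$ with
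$$
v=u_\mu+aY,\qquad P_\mu=bY .
$$
The measure $\mu$ is not zero, since otherwise $v=aY$, and $v$ is a nonzero function vanishing on $\ball^d$. If $b$ were $0$, then (\ref{Pzero}) would give $\mu\perp\Pi_m$. Then $E_\beta(\mu)=\int(v-aY)\,\dif\mu=0$, contrary to Lemma~\ref{energy}. So $b\ne0$, and with $\rho:=e^{a/b}$ we have $u_\mu+(\log\rho)P_\mu=v$, which vanishes on $\Omega_0$. By (\ref{dilate}), density fails on $\Omega:=\rho\Omega_0$. \eop

Theorems~\ref{odd} and~\ref{counter} give the following dichotomy.

\begin{corollary}
Let $k>d/2$. The set $A(\Omega,\phi_{d,k})$ is fundamental in $\con(\Omega)$ for every compact $\Omega\subset\RR^d$ with nonempty interior if and only if $d$ is odd.
\end{corollary}

\subsection{Dilates of a compact set}

The last proof required a special choice of scale, and this cannot be avoided. The following statement is an analog, for measures, of the finiteness of the set of degenerate scales in \cite{CD}.

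\begin{proposition}\label{scales}
Let $\beta=2m$, and let $\Omega\subset\RR^d$ be a compact set on which no nonzero element of $\Pi_{2m}$ vanishes identically; a set with an interior point is an example. Then $A(\rho\Omega,\phi_\beta)$ is fundamental in $\con(\rho\Omega)$ for all but at most $\dim\Pi_{2m}$ values of $\rho>0$.
\end{proposition}
\pf Let $s_1,\dots,s_n$ be distinct real numbers, and let $\mu_1,\dots,\mu_n$ be nonzero measures on $\Omega$ with $u_{\mu_i}+s_iP_{\mu_i}=0$ on $\Omega$. By (\ref{dilate}), it is enough to show that the polynomials $P_{\mu_i}\in\Pi_{2m}$ are linearly independent.

Suppose that $\sum a_iP_{\mu_i}=0$, and put $\mu:=\sum a_i\mu_i$. Then $P_\mu=0$, so $\mu\perp\Pi_m$ by (\ref{Pzero}). Also
$$
E_\beta(\mu)=-\sum_ia_is_i\int P_{\mu_i}\,\dif\mu=-\sum_ia_is_i\int P_\mu\,\dif\mu_i=0 .
$$
By Lemma~\ref{energy}, $\mu=0$. Therefore $\sum a_is_iP_{\mu_i}=-u_\mu=0$ on $\Omega$, and hence on $\RR^d$. Repeating the argument gives $\sum a_is_i^\ell\mu_i=0$ for every $\ell\ge0$. The Vandermonde matrix of the $s_i$ is invertible, so $a_i\mu_i=0$, and thus $a_i=0$, for each $i$. \eop

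\section{Conclusion}

The final section of \cite{HL} asks for radial functions whose translates are fundamental on balls of every radius. By Theorem~\ref{main}, every $\phi_\beta$ has this property in every dimension, and the ball may be replaced by the closure of any bounded open set.

The choice of the uniform norm matters here. Consider the thin plate spline in the plane. For $|y|<s$,
$$
\int_0^{2\pi}\phi_2\bigl(|(s\cos\theta,s\sin\theta)-y|\bigr)\cos\theta\,\dif\theta=-\pi y_1\Bigl(\frac{|y|^2}{2s}+s(2\log s+1)\Bigr).
$$
Applying $1+s\,\partial_s$ to the right side gives $-4\pi y_1s(\log s+1)$, which vanishes when $s=1/e$. On the disk of that radius, a nonzero functional of order one therefore annihilates all the translates, and their span is not dense in $\con^1$. This is the known degenerate scale of the circle \cite{CD,Munnier}. Theorem~\ref{main} shows that on a thick set such a functional is never a measure.

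Two matters are left open. We have not characterized all the compact sets on which density holds. For finite sets this is the question of when the matrix $[\phi_\beta(|x_i-x_j|)]$ is invertible, and Example~1 suggests that no simple geometric answer is to be expected. Also, our proofs work by duality, so they provide neither an approximation scheme nor a rate of convergence.

\begin{thebibliography}{10}

\bibitem{BSV}
{\sc L.~Bos, A.~Sommariva, and M.~Vianello}, {\em A note on polynomial-free unisolvence of polyharmonic splines at random points}, arXiv:2312.13710, 2023.

\bibitem{CL}
{\sc W.~Cheney and W.~Light}, {\em A course in approximation theory}, vol.~101 of Graduate Studies in Mathematics, American Mathematical Society, Providence, RI, 2009.

\bibitem{CD}
{\sc M.~Costabel and M.~Dauge}, {\em Invertibility of the biharmonic single layer potential operator}, Integral Equations Operator Theory, 24 (1996), pp.~46--67.

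\bibitem{Hang}
{\sc T.~Hangelbroek}, {\em Error estimates for thin plate spline approximation in the disk}, Constr. Approx., 28 (2008), pp.~27--59.

\bibitem{Hang2}
{\sc T.~Hangelbroek}, {\em On a polyharmonic Dirichlet problem and boundary effects in surface spline approximation}, arXiv:1708.09017, 2017.

\bibitem{HL}
{\sc T.~Hangelbroek and J.~Levesley}, {\em On the density of polyharmonic splines}, J. Approx. Theory, 167 (2013), pp.~94--108; arXiv:1111.6578.

\bibitem{HNW}
{\sc T.~Hangelbroek, F.~J. Narcowich, and J.~D. Ward}, {\em Kernel approximation on manifolds I: bounding the Lebesgue constant}, SIAM J. Math. Anal., 42 (2010), pp.~1732--1760.

\bibitem{Jackson}
{\sc I.~R.~H. Jackson}, {\em Convergence properties of radial basis functions}, Constr. Approx., 4 (1988), pp.~243--264.

\bibitem{Kounchev}
{\sc O.~Kounchev}, {\em Multivariate polysplines: applications to numerical and wavelet analysis}, Academic Press, San Diego, CA, 2001.

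\bibitem{Mattner}
{\sc L.~Mattner}, {\em Strict definiteness of integrals via complete monotonicity of derivatives}, Trans. Amer. Math. Soc., 349 (1997), pp.~3321--3342.

\bibitem{Micchelli}
{\sc C.~A. Micchelli}, {\em Interpolation of scattered data: distance matrices and conditionally positive definite functions}, Constr. Approx., 2 (1986), pp.~11--22.

\bibitem{Munnier}
{\sc A.~Munnier}, {\em Invertibility criteria for the biharmonic single-layer potential}, arXiv:2307.03160, 2023.

\bibitem{Riesz}
{\sc M.~Riesz}, {\em Int\'egrales de Riemann--Liouville et potentiels}, Acta Sci. Math. (Szeged), 9 (1938), pp.~1--42.

\bibitem{SV}
{\sc A.~Sommariva and M.~Vianello}, {\em Polynomial-free unisolvence of polyharmonic splines with odd exponent by random sampling}, arXiv:2401.13322, 2024.

\bibitem{Widman}
{\sc K.-O. Widman}, {\em H\"older continuity of solutions of elliptic systems}, Manuscripta Math., 5 (1971), pp.~299--308.

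\end{thebibliography}

\end{document}
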